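\documentclass{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Sp}{{\mathbb{S}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ang}{{\not\negmedspace\nabla}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Pb}{\underline{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Nonlinear damping raises the Strauss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three spatial dimensions, small solutions of $\Box u=|u|^p$ are global when $p>1+\sqrt2$, and linear damping at the critical scaling lowers this threshold. We show that the nonlinear damping $|\partial_tu|^{m-1}\partial_tu$, $\frac32<m\le2$, has the opposite effect. For every $1+\sqrt2<p<3$, it causes solutions with arbitrarily small, smooth, compactly supported data to blow up in finite time. The power $3$ is sharp: for $p>3$ we prove small data global existence, without symmetry when $m$ is equal or close to $2$, and for radial data in the whole range of $m$.
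\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the effect of damping on the Strauss exponent. Let $p_c(n)$ be the positive root of
\[(n-1)p^2-(n+1)p-2=0.\]
John \cite{John} showed that $p_c(3)=1+\sqrt2$ separates small data global existence from blow up for $\Box u=|u|^p$ on $\R_+\times\R^3$. The standard linear damping terms $b(x)\partial_tu$ either preserve this threshold or lower it. It is unchanged when $b$ is a power that decays faster than $|x|^{-1}$ \cite{AMW2}, \cite{LLTW}, and it falls to the Fujita exponent $\frac53$ when $b$ is a positive constant \cite{TY1}. For the critical coefficient $b=a/(1+|x|)$, Adamson, Metcalfe, and Wang \cite{AMW} recently proved global existence for $p>p_c(3+a)$ when $0<a\le\frac17$. The matching blow up results are in \cite{IS}, \cite{LLTW}.

We study the same question for nonlinear damping:
\begin{equation}\label{main}
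\begin{cases}
\Box u+|\partial_tu|^{m-1}\partial_tu=F_p(u),\quad (t,x)\in\R_+\times\R^3,\\
u(0,\cdot)=\ep u_{(0)},\quad \partial_tu(0,\cdot)=\ep u_{(1)}.
\end{cases}
\end{equation}
Here $F_p(u)$ is either $|u|^p$ or $|u|^{p-1}u$, and $u_{(0)},u_{(1)}\in C_c^\infty(\R^3)$ are real.

This is the equation of Georgiev and Todorova \cite{GT}. Working on bounded domains with $p\le3$, they proved that all solutions are global if $p\le m$ and that solutions of sufficiently negative energy blow up if $p>m$. The Cauchy problem is treated in \cite{Todorova}, \cite{LPS}, \cite{TV}, and the decay of energy in the absence of a source in \cite{MM}, \cite{TY2}. These results do not decide what happens for $p>m$ when the profile of the data is fixed and $\ep\to0$. To our knowledge, the critical power has not been determined for any $1<m\le2$.

There is a natural prediction. If $m<2$, integrating along outgoing rays suggests that, near the light cone and for large times,
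\[|\partial_tu|^{m-1}\sim\frac{a}{|x|},\qquad a=\frac{2(2-m)}{m-1}.\]
The damping thus tunes itself to the critical scaling, and $a$ is small when $m$ is near $2$. In view of \cite{AMW}, one expects the critical power to be $p_c(3+a)$, and in any case at most $1+\sqrt2$. Our first result shows that this is false.

\begin{theorem}\label{thm_blow}
Let $\frac32<m\le2$, and suppose that $1+\sqrt2<p<3$ or that $m<p<2m-1$. Then there are radial $u_{(0)},u_{(1)}\in C^\infty_c(\R^3)$ and a constant $C$ so that, for every sufficiently small $\ep>0$, the solution of \eqref{main} blows up before time $\ep^{-C}$.
\end{theorem}

When $p>1+\sqrt2$, the same data give a global solution if the damping is deleted. The blow up is therefore caused by a term that only removes energy. Our second result shows that the power $3$ cannot be increased.

\begin{theorem}\label{thm_global}
There is an absolute constant $m_0\in(\frac74,2)$ with the following property. Let $p>3$ and $u_{(0)},u_{(1)}\in C_c^\infty(\R^3)$. Suppose either that $m_0<m\le2$, or that $\frac32<m\le2$ and the data are radial. Then \eqref{main} has a global solution for every sufficiently small $\ep>0$.
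\end{theorem}

The two ranges in Theorem \ref{thm_blow} overlap when $m>1+\frac1{\sqrt2}$. We obtain the following, which includes the case of quadratic drag, $m=2$.

\begin{corollary}
Let $m_0<m\le2$. Then small data global existence for \eqref{main} fails for all $m<p<3$ and holds for all $p>3$. For radial data, the critical power is $3$ for every $\frac32<m\le2$.
\end{corollary}

We do not treat the endpoint $p=3$, the range $m\le\frac32$, or global existence for nonradial data when $m\le m_0$.

The mechanism is reflection. An outgoing pulse that is damped with coefficient $b$ sends back an incoming wave, proportional to the integral of $b\,\partial_t(ru)$ across the pulse. For $b=a/(1+|x|)$ this integral vanishes to leading order. For $b=|\partial_tu|^{m-1}$ it does not. When $m<2$, a pulse for which $ru$ has height $\ep$ and width $T$ is absorbed by the time
\[T'=(T/\ep)^{\frac{m-1}{2-m}},\]
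and it leaves behind an incoming pulse of width $T'$ and \emph{the same height}. The new pulse has far less energy. But $u$ now has size $\ep/t$ inside the cone, which is too large for a source with $p<3$ once $t$ is large enough. The pulse passes through the origin, and the process repeats. One reflection suffices for $p<2m-1$, and the number that we need tends to infinity as $p\to3$.

The first reflection is closely related to the combined effect for $\Box u=|\partial_tu|^m+|u|^p$. There blow up occurs if $(m-1)(p-1)<2$ \cite{HZ}, and this is sharp for $m>2$, $p>1+\sqrt2$ \cite{HWY}. That argument rests on the positivity of $|\partial_tu|^m$. Here the reflected waves take both signs, and the main work is to rule out cancellation. We finish with a localized form of the concavity argument of \cite{GT} and the positivity argument of \cite{John}.

For Theorem \ref{thm_global}, we follow \cite{AMW} in using only two vector fields and in combining the weights of \cite{DR} with the ghost weights of \cite{Alinhac}. The size of the damping is found by integrating along rays, as in \cite{Kubo}, \cite{KMS}. Simply treating it as a small critical perturbation would lose a fixed power of $t$ and miss the exponent $3$. Proposition \ref{prop_weight} avoids this loss.

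\subsection{Notation}
We write $x=r\omega$, $\la r\ra=1+r$, $\partial=(\partial_t,\nabla)$, and $\ang=\nabla-\omega\partial_r$. The vector fields are $Z=(\nabla,\Omega)$ with $\Omega=x\times\nabla$, and $|Z^{\le j}w|=\sum_{|\alpha|\le j}|Z^\alpha w|$. We always assume $\frac32<m\le2$ and $p>m$, and we set
\[g(z)=|z|^{m-1}z,\qquad \nu=\frac{2-m}{m-1}\in[0,1),\qquad k=\frac2{p-1}.\]
Note that $m-1+m\nu=1+\nu$ and that $k>1$ exactly when $p<3$. Null coordinates and derivatives are denoted by
\[\xi=t-r,\qquad\eta=t+r,\qquad L=\partial_t+\partial_r=2\partial_\eta,\qquad\Lb=\partial_t-\partial_r=2\partial_\xi.\]
After a translation in time, the data are posed at $t=t_0\ge4$ and are supported in $\{r\le t_0-1\}$. Thus $\xi\ge1$ on the support of the solution. Finally, $z_\pm=\max(\pm z,0)$, and for $z\ge0$ we put
\[\sigma(z,\eta)=\min(z,\eta^{-\nu}).\]

\section{Local energy estimates}

Although $g$ is not $C^2$, it can be differentiated twice in $L^2$. The following is a weighted form of a standard integration by parts.

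\begin{lemma}\label{lem_comp}
Let $q>\frac32$, and let $G(z)$ be $|z|^q$ or $|z|^{q-1}z$. If $v\in H^2(\R^3)$ is real and compactly supported and $\chi$ is locally Lipschitz, then
\[\|\chi Z^{\le2}G(v)\|_{L^2}\lesssim\bigl\|(|\chi|+|Z\chi|)\,|v|^{q-1}Z^{\le2}v\bigr\|_{L^2}.\]
The constant is locally uniform in $q$.
\end{lemma}

\begin{proof}
Regularize $G$ by replacing $|v|$ with $v_\tau=(v^2+\tau^2)^{1/2}$. It suffices to bound $\chi v_\tau^{q-2}(Yv)^2$ for each component $Y$ of $Z$. The derivative of $v_\tau^{2q-4}v$ with respect to $v$ is at least $\min(1,2q-3)v_\tau^{2q-4}$. Since $Y$ is divergence free,
\[\int\chi^2v_\tau^{2q-4}(Yv)^4\lesssim\int Y(v_\tau^{2q-4}v)\,\chi^2(Yv)^3\lesssim\int|\chi|v_\tau^{2q-3}(Yv)^2\bigl(|\chi Y^2v|+|Y\chi\,Yv|\bigr).\]
Apply the Schwarz inequality and let $\tau\to0$.
\end{proof}

By Lemma \ref{lem_comp}, the usual iteration is bounded in $H^3\times H^2$ and contracts in $H^1\times L^2$. Hence \eqref{main} has a unique maximal solution in $C_tH^3\cap C^1_tH^2$, which continues as long as $\|u\|_{L^\infty}+\|\partial_tu\|_{L^\infty}$ stays bounded. This is the solution meant in the theorems.

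We shall use the standard local energy estimate \cite{KSS}, \cite{Sterbenz}, \cite{MS}. If $c>0$ and $\Box w=f_1+f_2$ on $[t_0,t]\times\R^3$, then
\begin{equation}\label{LE}
\|\partial w\|_{L^\infty_tL^2_x}+\|\la r\ra^{-\frac12-c}\partial w\|_{L^2_{t,x}}\le C_c\Bigl(\|\partial w(t_0)\|_{L^2}+\|f_1\|_{L^1_tL^2_x}+\|\la r\ra^{\frac12+c}f_2\|_{L^2_{t,x}}\Bigr).
\end{equation}

For $w$ supported in $\{\xi\ge1\}$, set $\phi=rw$ and
\[e[w](t)=\int_{\Sp^2}\int_0^\infty\Bigl(\xi(\Lb\phi)^2+\eta(L\phi)^2+t|\ang\phi|^2\Bigr)\,dr\,d\omega.\]
Integrating from $r=0$ gives $\phi^2\le\log(t/\xi)\int\xi(\partial_r\phi)^2\,dr$. Together with the Hardy inequality on $[0,t/2]$, this shows that
\begin{equation}\label{Hardy}
\|\xi^{\frac12}\partial w\|^2_{L^2}+t\|r^{-1}w\|^2_{L^2}\lesssim e[w],\qquad
\|w(t,r\,\cdot)\|^2_{L^2(\Sp^2)}\lesssim\frac{\log t}{rt}\,e[w].
\end{equation}

The next estimate allows a rough damping of critical size near the light cone at the cost of an arbitrarily small power of $t$.

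\begin{proposition}\label{prop_weight}
Let $0<\delta\le\frac18$. Suppose that $w\in C_tH^2\cap C_t^1H^1$ is supported in $\{\xi\ge1\}$ and solves $\Box w+b\,\partial_tw=f$, where
\begin{equation}\label{bcond}
0\le rb\,\min\bigl(1,(\xi^3/\eta)^\delta\bigr)\le\tfrac12\delta^2.
\end{equation}
Then, with a constant depending only on $\delta$ and $t_0$,
\[t^{-2\delta}e[w](t)\lesssim\|\partial w(t_0)\|_{L^2}^2+\int_{t_0}^t\int_{\{\xi^3\le\eta\}}|\ang w|^2\,dx\,ds+\int_{t_0}^ts^{\frac12}\|f(s)\|_{L^2}\,e[w](s)^{\frac12}\,ds.\]
\end{proposition}

\begin{proof}
Set
\[\alpha=(\xi\eta)^{-\delta},\qquad\gamma=\tfrac\delta2\xi^{1-4\delta},\qquad P=\alpha\eta+\gamma,\qquad\Pb=\alpha\xi+\gamma,\qquad X=PL+\Pb\,\Lb.\]
We multiply $\Lb L\phi-r^{-2}\Delta_\omega\phi=-b\,\partial_t\phi+rf$ by $2X\phi$ and integrate with respect to $dr\,d\omega$. The boundary terms at $r=0$ cancel, as $P=\Pb$ and $L\phi=-\Lb\phi$ there. We find
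\begin{multline*}
\frac d{dt}\int\Bigl(P(L\phi)^2+\Pb(\Lb\phi)^2+(P+\Pb)|\ang\phi|^2\Bigr)\\
+\int\Bigl(\Bigl(2\delta\alpha\frac\eta\xi-2\gamma'\Bigr)(L\phi)^2+2\delta\alpha\frac\xi\eta(\Lb\phi)^2+(4\delta\alpha-2\gamma')|\ang\phi|^2\Bigr)=2\int(rf-b\,\partial_t\phi)X\phi.
\end{multline*}
Since $2\gamma'\le\delta\xi^{-4\delta}$, the coefficient of $(L\phi)^2$ in the second integral is at least $\delta\alpha\eta/\xi$. The coefficient of $|\ang\phi|^2$ is nonnegative when $\xi^3\ge\eta$ and is always at least $-1$.

For the damping, we write $X\phi=2\Pb\,\partial_t\phi+2\alpha rL\phi$ and note that $\alpha\xi/\Pb\le\frac2\delta\min(1,(\xi^3/\eta)^\delta)$. Completing the square and using \eqref{bcond} gives
\[-2b\,\partial_t\phi\,X\phi\le\frac{b\alpha^2r^2}{\Pb}(L\phi)^2\le\delta\alpha\frac\eta\xi(L\phi)^2,\]
which is absorbed. It remains to integrate in time, using $\alpha\gtrsim t^{-2\delta}$, $P\lesssim\eta$, and $\Pb\lesssim\xi$.
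\end{proof}

\section{Estimates along characteristics}

In this section $u$ is radial. Then $\psi=ru$ is $C^2$, and $A=-\Lb\psi$ and $B=L\psi$ satisfy
\begin{equation}\label{AB}
\partial_\eta A=-\tfrac12Q,\qquad\partial_\xi B=\tfrac12Q,\qquad Q=r^{1-m}g\Bigl(\frac{A-B}2\Bigr)+S,
\end{equation}
where $S=rF_p(u)$ and so $|S|=r^{1-p}|\psi|^p$. On the axis, $\psi=0$ and $A=B$. We call the lines of constant $\xi$ outgoing rays and the lines of constant $\eta$ incoming rays. The first two lemmas are instances of the maximum principle for such systems; compare \cite{Haraux}, \cite{JMR}.

\begin{lemma}\label{lem_reg}
On any set $\{\xi\le\xi_1,\ \eta\le\eta_1,\ t_0\le t<t_1\}$ where the solution exists,
\[\sup|\partial_tu|\lesssim\ep+\eta_1\sup\bigl(|u|^{p-1}|\partial_t\psi|\bigr).\]
\end{lemma}

\begin{proof}
We have $\Lb B_t=-LA_t=\frac12g'(\partial_tu)(A_t-B_t)+F_p'(u)\partial_t\psi$, and $A_t=B_t$ on the axis. As $g'\ge0$, the maximum of $|A_t|$ and $|B_t|$ over a time slice grows at a rate of at most $\sup|F_p'(u)\partial_t\psi|$. Now integrate $L(r\partial_tu)=B_t$ along outgoing rays.
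\end{proof}

It follows that the energy norm itself is unbounded in Theorem \ref{thm_blow}. Indeed, for $p\le3$ and on a bounded time interval, a bound in $H^1\times L^2$ gives one in $H^2\times H^1$, by differentiating the equation and using $g'\ge0$. This controls $u$ and $\partial_t\psi$ in $L^\infty$, and hence $\partial_tu$.

\begin{lemma}\label{lem_sat}
Let $m<2$. Suppose that $|A|\le\eta^{-\nu}$ at the initial point of an outgoing ray and that $|B|\le\eta^{-\nu}$ and $|S|\le\eta^{-1-\nu}$ along it. Then $|A|\le C_m\eta^{-\nu}$ along the ray.
\end{lemma}

\begin{proof}
At a point where $|A|=C\eta^{-\nu}$ with $C\ge2$, we have $2\partial_\eta|A|\le(1-(C/4)^m)\eta^{-1-\nu}$. For large $C$, this is less than $2\partial_\eta(C\eta^{-\nu})$.
\end{proof}

\subsection{A criterion for blow up}
The next result requires information on a single outgoing cone only.

\begin{proposition}\label{prop_crit}
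Let $m<p<3$. There is $K=K(p)$ so that the following holds for all $0<\delta\le\frac14$ and $M>0$. If $T$ is sufficiently large, depending on $m,p,t_0,\delta,M$, then no radial solution on $[t_0,5T]$ satisfies both
\begin{equation}\label{crit}
0\le T^kB(\delta T,\eta)\le M\ \text{ for }\delta T\le\eta\le8T,\qquad T^kB(\delta T,\eta)\ge K\ \text{ for }T\le\eta\le2T.
\end{equation}
\end{proposition}

\begin{proof}
We replace $u$ by $T^ku(Tt,Tx)$. Then \eqref{crit} holds with $T=1$, and the damping acquires the factor $\rho=T^{1-(k+1)(m-1)}$, which tends to $0$ as $T\to\infty$. The constants below do not depend on $\rho$.

We first bound the dissipation inside the cone. For $\delta\le t\le4$, all spatial integrals are taken over $\{r\le t-\delta\}$. On the boundary of this region, \eqref{crit} gives $|u|\le M$ and $|rLu|=|B-u|\le2M$. Let $v=u$ if $F_p=|u|^{p-1}u$, and let $v=u_+$ if $F_p=|u|^p$. In both cases $vF_p(u)=|v|^{p+1}$ and $\int_0^uF_p\le|v|^{p+1}/(p+1)$. Set
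\[D(t)=\rho\int_\delta^t\!\!\int|\partial_tu|^{m+1}\,dx\,ds,\qquad I(t)=\int v\,\partial_tu\,dx,\qquad W(t)=C_1+\frac1{p+1}\int|v|^{p+1}\,dx.\]
The flux through the boundary is bounded, so for large $C_1$ the energy identity gives
\[W\ge1+\tfrac12\|\partial u\|_{L^2}^2+D.\]
Using the equation, H\"older's inequality, and $m<p$, we get
\[I'\ge(p-1)W-C-CW^{\frac1{p+1}}(D')^{\frac m{m+1}}\ge\frac{p-1}2W-C-C(1+D)^{-\theta}D',\]
where $\theta=\min\bigl(\frac{p-m}{m(p+1)},\frac12-\frac1{p+1}\bigr)>0$. Also $|I|\lesssim W^{\frac12+\frac1{p+1}}\le W^{1-\theta}$. For large $C_2$, the function $Y=I+C_2(1+D)^{1-\theta}+C_2t$ therefore satisfies $Y(\delta)>0$ and
\[Y'\gtrsim W\gtrsim Y^{\frac1{1-\theta}}.\]
Since $Y$ is finite on $[3,4]$, we must have $Y(3)\lesssim1$. Hence $D(2)\le\int_2^3W\,dt\lesssim1$.

Next, for $\delta\le\xi\le\eta\le2$, \eqref{AB} gives
\[\psi(\xi,\eta)=\frac12\int_\xi^\eta B(\delta,\eta')\,d\eta'+\frac14\int_\delta^\xi\!\!\int_\xi^\eta\bigl(S-\rho\,r\,g(\partial_tu)\bigr)\,d\eta'\,d\xi'.\]
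The rectangle meets the axis only at a corner. As $m,p<3$, the integrals of $r^{1-m}$ and $r^{1-p}$ over it are bounded. By H\"older's inequality, the damping contributes $O(\rho^{\frac1{m+1}}D(2)^{\frac m{m+1}})=o(1)$.

The supremum $n(\xi)$ of $\psi_-$ over $\{\delta\le\xi'\le\xi,\ \eta\le2\}$ thus obeys $n\le o(1)+Cn^p$ and $n(\delta)=0$. By continuity, $n=o(1)$. On $[\delta,\delta+\frac14]\times[\frac32,2]$ we conclude that
\[\psi(\xi,\eta)\ge\frac K5+\frac14\int_\delta^\xi\!\!\int_{3/2}^\eta\psi_+^p\,d\eta'\,d\xi'.\]
Let $K_i$ be the infimum of $\psi$ over the part of this rectangle where $\xi-\delta$ and $\eta-\frac32$ are both at least $\frac14(1-2^{-i})$. Then $K_0\ge K/5$ and $K_{i+1}\ge4^{-i-4}K_i^p$. If $K$ is large, depending only on $p$, then $K_i\to\infty$. This contradicts the continuity of $\psi$.
\end{proof}

\subsection{Iterated reflections}
Let $m<2$. The size of the wave reflected from an outgoing wave of profile $H\ge0$ will be measured by
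\[\cR H(\eta)=\eta^{1-m}\int_0^\infty\sigma(H(\xi),\eta)^m\,d\xi.\]
The operator $\cR$ is monotone, $\eta^{m-1}\cR H(\eta)$ is nonincreasing, and
\begin{equation}\label{subadd}
\cR\Bigl(\sum_{i=1}^nM_iH_i\Bigr)\le n\sum_{i=1}^nM_i^m\,\cR H_i\quad\text{ if }M_i\ge1.
\end{equation}
A change of variables shows that
\begin{equation}\label{scale}
\cR\Bigl(\frac\ep Th\Bigl(\frac\cdot T\Bigr)\Bigr)=\frac\ep{T'}(\cR h)\Bigl(\frac\cdot{T'}\Bigr),\qquad T'=(T/\ep)^{1/\nu}.
\end{equation}

\begin{lemma}\label{lem_iter}
Let $h_0=\one_{[0,1]}$ and $h_{j+1}=\cR h_j$. For $j\ge1$,
\[s\,h_j(s)\approx\begin{cases}s^{\lambda_j}(\log(2/s))^{l_j},&s\le1,\\ s^{-\kappa_j},&s\ge1,\end{cases}\]
where $\kappa_j^{-1}=\nu^{-1}+\dots+\nu^{-j}$, $0<\lambda_j<1$, and $l_j\ge0$. The ratio $\lambda_j/\kappa_j$ is strictly increasing in $j$. Moreover,
\begin{equation}\label{mass}
\int_0^\infty\sigma(h_j(\xi),s)\,d\xi\lesssim s\,h_{j+1}(s)\quad\text{ for }s\ge1,\ j\ge0.
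\end{equation}
\end{lemma}

\begin{proof}
We compute $s\,h_1=\min(s^{2-m},s^{-\nu})$, so $\lambda_1=2-m$, $l_1=0$, $\kappa_1=\nu$, and \eqref{mass} holds for $j=0$. We continue by induction. For $y\le1$ and $q\in\{1,m\}$,
\[\int_0^\infty\min(h_j,y)^q\,d\xi\approx y^{q-\frac1{1+\kappa_j}}.\]
Taking $y=s^{-\nu}$ gives $\kappa_{j+1}=\nu\kappa_j/(1+\kappa_j)$ and \eqref{mass}.

For $y\ge1$, there are three cases. If $m(m-1)<1$, then $\int\min(h_j,y)^m\approx1$, and so $\lambda_{j+1}=2-m$, $l_{j+1}=0$. If $m(m-1)=1$, the integral is comparable to $(\log2y)^{ml_j+1}$, and so $\lambda_{j+1}=2-m$, $l_{j+1}=ml_j+1$. If $m(m-1)>1$, we have inductively $l_j=0$ and $m(1-\lambda_j)>1$. The integral is then comparable to $y^{m-\frac1{1-\lambda_j}}$, which gives $\lambda_{j+1}=\nu\lambda_j/(1-\lambda_j)<2-m$ and preserves these two properties. In every case $\lambda_{j+1}\ge\nu\lambda_j$, while $\kappa_{j+1}<\nu\kappa_j$.
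\end{proof}

\section{Proof of Theorem \ref{thm_blow}}

Let $N\ge2$, and let $h\in C_c^\infty((1,N))$ have mean zero. We take $t_0=2N$ and the purely outgoing data
\[A=\ep h(\xi),\qquad B=0,\qquad\psi=-\frac\ep2\int_1^\xi h\qquad\text{ at }t=t_0.\]
These are smooth and compactly supported. On the strip $\xi\le N$ we have $r\ge\eta/3$. Every incoming ray starts with $B=0$, and every outgoing ray with $\xi\ge N$ starts with $\psi=0$.

We shall choose $T=T(\ep)\le\ep^{-C}$ with $T\to\infty$ as $\ep\to0$. Assuming that the solution exists up to time $5T$, we estimate it on
\[\cP=\{1\le\xi\le\delta T,\ \eta\le8T,\ t\ge t_0\}\]
by continuity in $t$ and verify \eqref{crit}. This contradicts Proposition \ref{prop_crit}. Integrals along rays are taken within $\cP$, up to the time reached in the continuity argument. Implicit constants are independent of $\delta$ and $\ep$. The notation $o(\cdot)$ refers to $\ep\to0$ with the other parameters fixed and is uniform on $\cP$.

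One calculation will be used twice. Suppose that $H>0$ satisfies
\begin{equation}\label{Hcond}
t^{m-1}H(t)\text{ is nonincreasing},\qquad t^kH(t)\lesssim(t/T)^{k-1}+o(1)\ \text{ for }1\le t\le8T.
\end{equation}
Let $\beta=\min(3-p,\frac18)$. On $\cP$ we have $\eta^2H(\eta)^{p-1}\lesssim(\delta\eta/\xi)^\beta+o(1)$. Thus $S_*=(\eta/\xi)^{1/4}\eta H(\eta)^p$ is bounded by a multiple of $(\delta^\beta+o(1))(\eta/\xi)^{3/8}H(\eta)/\eta$. Since $m-1>\frac38$,
\begin{equation}\label{Sstar}
\int S_*\,d\xi\lesssim(\delta^\beta+o(1))H(\eta),\qquad\int S_*\,d\eta\lesssim(\delta^\beta+o(1))H(\xi).
\end{equation}

\subsection{One reflection}
Suppose first that $m<p<2m-1$. When $m=2$, this is the entire range. Choose $h$ with $c_0=\frac14\int g(h)>0$, set $H(t)=\ep^mt^{1-m}$, and define $T$ by $c_0T^kH(2T)=2K$. Then \eqref{Hcond} holds. Since $(m-1)k>1$,
\begin{equation}\label{early}
\ep^{m-1}T^{2-m}\log T\approx T^{\frac{1-(m-1)k}m}\log T=o(1).
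\end{equation}
The bootstrap assumptions are
\[|B|\le C_0H(\eta),\qquad|A-\ep h|\le\ep\ \text{ for }\xi\le N,\qquad|A|\le2C_0H(\xi)\ \text{ for }\xi\ge N.\]

For $\xi\le N$, we have $|\psi|\lesssim\ep$. Hence $S=o(H(\eta))$ and $|Q|\le CH(\eta)$, with $C$ independent of $C_0$. Integrating \eqref{AB} and using \eqref{early} gives $A=\ep h+o(\ep)$ and $|B|\le CNH(\eta)$. Inserting this into $Q$, we find
\begin{equation}\label{tail}
B(N,\eta)=(c_0+o(1))H(\eta)\quad\text{ for }\eta\ge\delta T.
\end{equation}

For $\xi\ge N$, integrating $B$ gives $|\psi|\lesssim rH(\eta)\log(2\eta/\xi)$, and so $|S|\lesssim S_*$. By Lemma \ref{lem_reg}, $|A-B|=2|\partial_t\psi|\lesssim\min(H(\xi),Tr)$. The integral of $r^{1-m}|A-B|^m$ along an outgoing ray is therefore
\[O(H(\xi)^mT^{2-m}\log T)=o(H(\xi)).\]
In the same way, its integral over the part of an incoming ray where $\xi\ge\eta/2$ is $o(H(\eta))$. The part where $N\le\xi\le\eta/2$ contributes $O(\eta^{1-m}\ep^{m-1}\int_1^{8T}H)=o(H(\eta))$. From \eqref{Sstar},
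\[|B(\xi,\eta)-B(N,\eta)|\lesssim(\delta^\beta+o(1))H(\eta),\qquad|A|\le\bigl(C_0+O(\delta^\beta)+o(1)\bigr)H(\xi).\]
Taking $C_0$ large, then $\delta$ small, and then $\ep$ small closes the bootstrap. With \eqref{tail}, it also gives $\frac12c_0H(\eta)\le B(\delta T,\eta)\le C_0H(\eta)$, which implies \eqref{crit}.

\subsection{Data for several reflections}
For the rest of this section, $m<2$ and $1+\sqrt2<p<3$. The letters $c,C$ now denote constants that depend \emph{only on $m$ and $p$}. Implicit constants may also depend on $h$.

Let $\ell\ge1$ and $N\ge10\ell$. Choose $h$ so that $-4/N\le h\le1/\ell$, $h=1/\ell$ on an interval of length $\ell$, and $h\le0$ outside an interval of length $2\ell$. The positive part of $h$ is the more concentrated, so it will be reflected first in every generation.

Set $T_0^+=\ell$, $T_0^-=N$, $T^\pm_{j+1}=(T_j^\pm/\ep)^{1/\nu}$, and
\[H_j^\pm(t)=\frac\ep{T_j^\pm}\,h_j\Bigl(\frac t{T_j^\pm}\Bigr).\]
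Then $T_j^\pm=(T_0^\pm)^{\nu^{-j}}\ep^{-1/\kappa_j}$ for $j\ge1$. By \eqref{scale},
\[\cR H_j^\pm=H^\pm_{j+1},\qquad H_1^+\le\cR(\ep h_+)\le2H_1^+,\qquad\cR(\ep h_-)\le16H_1^-.\]
For $j\ge1$ we have $H_j^+\approx H_j^-$, and we drop the sign when it does not matter. Lemma \ref{lem_iter} gives
\begin{equation}\label{Hj}
tH_j(t)\lesssim\min(\ep,t^{-\kappa_j}),\qquad(t/s)^{m-1}\le\frac{H_j(s)}{H_j(t)}\lesssim(t/s)^{1+\kappa_j}\ \text{ for }s\le t,
\end{equation}
and
\begin{equation}\label{next}
H_{j+1}=o(H_j)\quad\text{ on }[1,T_j^+].
\end{equation}
To see \eqref{next}, note that up to powers of $\log(1/\ep)$ the quotient is $(t/T_{j+1}^+)^{\lambda_{j+1}}(t/T_j^+)^{-\lambda_j}$. This is monotone in $t$. It is bounded by a positive power of $\ep$ at $t=T_j^+$, and also at $t=1$ because $\lambda_j/\kappa_j$ increases. In particular, $H_j\lesssim\ep^m$ on $[1,\infty)$.

Let $J\ge1$ be the least index with $\kappa_J\le k-1$. By \eqref{Hj},
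\begin{equation}\label{lower_gen}
t^kH_j(t)=o(1)\quad\text{ for }t\ge1,\ 1\le j<J.
\end{equation}
Define
\[E=\sum_{j=1}^JH_j^-,\qquad E_0=E+H_0^-.\]
Our goal is to show that, for constants $c_*,C_*>0$ depending only on $m$ and $p$,
\begin{equation}\label{goal}
B(\delta T,\eta)\ge c_*H_J^+(\eta)-C_*\Bigl(E+\sum_{1\le j<J}H_j^+\Bigr)(\eta).
\end{equation}

Since $c_*$ and $C_*$ will not depend on $\ell$, $N$, or $T$, we may use them to select these parameters. The function $T^kH_J^+(2T)$ is $O(\ep)$ for bounded $T$. At $T=T_J^+/8$ it is at least $c\,\ep(T_J^+)^{k-1}\ge c\,\ell^{k-1}$. For large $\ell$, we can thus choose $1\le T\le T_J^+/8$ with
\begin{equation}\label{Tdef}
c_*T^kH_J^+(2T)=2K.
\end{equation}
By Lemma \ref{lem_iter}, $H_J^-\le C(\ell/N)^{\lambda_J/2}H_J^+$ on $(0,T_J^+]$. We fix $N$ so large that
\begin{equation}\label{Ndef}
C_*H_J^-\le\tfrac14c_*H_J^+\quad\text{ on }(0,8T].
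\end{equation}

Let $M_0,M_1$ be large constants depending only on $m,p$. Put $M_{j+1}=M_j^3$ for $j\ge1$, and
\[H^\pm=\sum_{j=1}^JM_jH_j^\pm,\qquad H=H^++H^-,\qquad\cA=\ep\one_{[0,N]}+H.\]
Then $H\approx E$ and $\cA\approx E_0$. Moreover $H$ satisfies \eqref{Hcond}, by \eqref{lower_gen}, \eqref{Tdef}, and Lemma \ref{lem_iter}. The bootstrap assumptions are
\begin{equation}\label{boot}
-H^-(\eta)\le B\le H(\eta),\qquad|A|\le M_0\,\sigma(\cA(\xi),\eta).
\end{equation}

\subsection{The source term}
We show that \eqref{boot} implies, for small $\delta$ and then small $\ep$,
\begin{equation}\label{source}
|S|\le\eta^{-1-\nu},\qquad\int|S|\,d\eta\le E_0(\xi),\qquad\int|S|\,d\xi\le E(\eta).
\end{equation}

The first step is the bound
\begin{equation}\label{psi}
|\psi|\lesssim\xi\,\sigma(\cA(\xi),\eta)+\eta H(\eta).
\end{equation}
If $\xi\le N$ or $\cA(\xi)\ge\eta^{-\nu}$, this follows by integrating $A$ along the incoming ray. Otherwise the right side is $\xi H(\xi)+\eta H(\eta)$. If none of $T_1^+,\dots,T_J^+$ lies in $[\xi,\eta]$, we integrate $B$ and use $\int_\xi^\eta H_i\lesssim\xi H_i(\xi)+\eta H_i(\eta)$. If $T_j^+\in[\xi,\eta]$, we integrate $A$. For $i\ge j$ we have $\int_0^\xi H_i\lesssim\xi H_i(\xi)$. For $0\le i<j$, rescaling \eqref{mass} gives $\int_0^\infty\sigma(H_i^-,\eta)\,d\xi'\lesssim\eta H_{i+1}(\eta)$. This proves \eqref{psi}.

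When $\xi\ge\eta/2$, integrating $B$ also gives $|\psi|\lesssim rH(\eta)$. Hence
\[|S|\lesssim\eta H(\eta)^p+\eta^{1-p}\bigl(\xi\,\sigma(\cA(\xi),\eta)\bigr)^p.\]
The first term is $O(\ep\eta^{-2})$, and its integrals are controlled by \eqref{Sstar}. The second is at most
\[(\xi^k\cA(\xi))^{p-1}(\xi/\eta)^{p-2}\eta^{-1}\sigma(\cA(\xi),\eta),\]
where $\xi^k\cA(\xi)\lesssim\delta^{k-1}+o(1)$. As $p>2$, the first two bounds in \eqref{source} follow.

For the third, it suffices to show that
\[I_j=\eta^{1-p}\int_1^{\min(\eta,\delta T)}\bigl(\xi\,\sigma(H_j^-(\xi),\eta)\bigr)^p\,d\xi\lesssim(\delta^{3-p}+o(1))E(\eta),\qquad0\le j\le J.\]
Clearly $I_0\lesssim\ep^{p-m}H_1(\eta)$. If $j\ge1$ and $\kappa_j<p-2$, then by \eqref{Hj},
\[I_j\lesssim(\delta^{3-p}+o(1))\,\eta^{1-p}\int_1^\eta\xi^{p-2}H_j(\xi)\,d\xi\lesssim(\delta^{3-p}+o(1))H_j(\eta).\]
This covers $j=J$, because $p>1+\sqrt2$ is equivalent to $k-1<p-2$.

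Suppose finally that $\kappa=\kappa_j\ge p-2$, so that $j<J$. By \eqref{Hj}, the part of $I_j$ where $\eta\le\xi^p$ is bounded by a multiple of
\[H_j(\eta)\int_1^\infty\xi^{p(2+\kappa-p)-\kappa}\min(\ep,\xi^{-\kappa})^{p-1}\,d\xi.\]
The integrand is at most $\xi^{-p(p-2)}$, and $p(p-2)>1$. So this is $o(H_j(\eta))$ by dominated convergence. The part where $\eta\ge\xi^p$ is bounded by a multiple of
\[\cR H_j^-(\eta)\,\sup_{\xi\ge1}\xi^{m-p(p-m)}\min(\ep,\xi^{-\kappa})^{p-m}.\]
Here $\nu\ge\kappa>\sqrt2-1$, which forces $m<1+\frac1{\sqrt2}$. Thus $(p+\kappa)(p-m)>2>m$, and this part is $o(H_{j+1}(\eta))$. The proof of \eqref{source} is complete.

\subsection{Boundedness}
Let $a(\xi)$ be the value of $A$ at the initial point of the outgoing ray. So $a=\ep h$ for $\xi\le2N$, and $a(\xi)=B(\xi,\xi)$ otherwise. We set $a=0$ on rays that have not yet been reached. Put $\xi_*(\eta)=\max(N,\delta\eta/8)$.

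Where $\xi>\xi_*(\eta)$, both $|A|$ and $|B|$ are bounded by $H(\eta)$ times a constant that may depend on $\delta$. Moreover
\[\eta^{2-m}H(\eta)^{m-1}\lesssim\ep^{m-1}\eta^{3-2m}=o(1),\]
because $m>\frac32$. The integral of $r^{1-m}(|A|+|B|)^m$ over this region is therefore $o(E(\xi))$ along an outgoing ray and $o(E(\eta))$ along an incoming one.

Where $\xi\le\xi_*(\eta)$, we have $\eta/3\le r\le\eta$ and, for small $\delta$ and $\ep$,
\begin{equation}\label{Bsmall}
2|B|\le2H(\eta)\le\sigma(E_0(\xi),\eta).
\end{equation}
Indeed, $H(\eta)\lesssim\min(\ep/\eta,\ep^m)$, and $H(\eta)\lesssim\delta^{m-1}E(\xi)$ if $\xi\le\delta\eta/8$.

On each outgoing ray, let $A^0$ solve $\partial_\eta A^0=-\frac12r^{1-m}g(A^0/2)$ with initial value $a$. If the ray starts at $r=r_0$, $\eta=\eta_0$, then $A^0$ has the sign of $a$, and
\[|A^0|^{1-m}=|a|^{1-m}+c\,(r^{2-m}-r_0^{2-m}).\]
As $|a|\le\eta_0^{-\nu}$, we obtain
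\begin{equation}\label{A0}
c\,\sigma(|a|,\eta)\le|A^0|\le C\sigma(|a|,\eta).
\end{equation}
Since $g$ is increasing, $\partial_\eta|A-A^0|\le\frac12|S|$ wherever $|A-A^0|>|B|$. Combining this with \eqref{source}, \eqref{Bsmall}, and the bound for $\xi>\xi_*(\eta)$ gives $|A-A^0|\le2E_0(\xi)$. By Lemma \ref{lem_sat} and \eqref{A0}, also $|A-A^0|\le C\eta^{-\nu}$. Therefore
\begin{equation}\label{AA0}
|A-A^0|\le C\sigma(E_0(\xi),\eta).
\end{equation}
Since $|a|\le\cA$ and $E_0\le\cA$, this improves the bound on $A$ in \eqref{boot} if $M_0$ is large.

We now integrate the equation for $B$. We use \eqref{source}--\eqref{AA0}, the bound $\cR E_0\le CE$ that follows from \eqref{subadd} and \eqref{next}, and the elementary inequality $g(x-y)\ge2^{-m}x^m-2y^m$ for $x,y\ge0$. The result is
\begin{equation}\label{two}
-C\,\cR(a_-)-CE\le B(\xi,\cdot)\le C\,\cR(a_+)+CE.
\end{equation}
If $\eta\ge4N$ and $\xi\ge\xi_*(\eta)$, the incoming ray has crossed all of $\{1\le\xi'\le\xi_*(\eta)\}$, and we also get
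\begin{equation}\label{low}
B(\xi,\eta)\ge c\,\cR\bigl(a_+\one_{[1,\xi_*(\eta)]}\bigr)(\eta)-C\,\cR(a_-)(\eta)-CE(\eta).
\end{equation}

By \eqref{boot}, $a_-\le\ep h_-+H^-$. So \eqref{subadd} and \eqref{two} give
\[-B\le CE+C\sum_{j=1}^JM_j^mH^-_{j+1}\le\tfrac12H^-,\]
provided that $M_1$ is large. Here \eqref{next} was used for the term $j=J$. In the same way, $a_+\le\ep h_++H$ gives $B\le\frac12H$. Thus \eqref{boot} holds on all of $\cP$, and $\cR(a_-)\le CE$.

\subsection{Positivity}
We claim that for $1\le j\le J$,
\begin{equation}\label{ind}
B(\xi,\eta)\ge cH_j^+(\eta)-C\Bigl(E+\sum_{1\le i<j}H_i^+\Bigr)(\eta)\quad\text{ on }\cP\cap\{\eta\ge4N,\ \xi\ge\xi_*(\eta)\}.
\end{equation}
For $j=1$, this follows from \eqref{low} and $\cR(\ep h_+)\ge H_1^+$.

Assume \eqref{ind} for some $j<J$. Evaluating it on the axis gives $H_j^+\le C(a_++E+\sum_{1\le i<j}H_i^+)$ on $[4N,\delta T]$. By \eqref{subadd}, at the point $\eta$ we then have
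\[H_{j+1}^+\le C\Bigl(\cR\bigl(a_+\one_{[1,\xi_*(\eta)]}\bigr)+E+\sum_{1\le i\le j}H_i^++\cR\bigl(H_j^+\one_{[0,4N]}\bigr)+\cR\bigl(H_j^+\one_{[\delta\eta/8,\infty)}\bigr)\Bigr).\]
By \eqref{Hj}, the last term is at most
\[C_{\delta,h}\,H_j^+(\eta)\int_{\delta/8}^\infty\xi^{1-m}(\ep/\xi)^{m-1}\,d\xi=o(E(\eta)).\]
In the preceding term, the interval $[1,4N]$ contributes at most $4H_1^-$, since $H_j^+\le\ep/N$ there. For $[0,1]$, Lemma \ref{lem_iter} and \eqref{next} give $\int_0^1H_j^+\le CH_1^+(1)=C\ep^m\ell^{1-m}$. As $\sigma\le1$, its contribution is at most
\[C\eta^{1-m}\min(\eta^{-m\nu},\ep^m\ell^{1-m})\le CH_1^+(\eta).\]
Inserting these bounds into \eqref{low} proves \eqref{ind} for $j+1$.

The case $j=J$, $\xi=\delta T$ is \eqref{goal}. For $\delta T\le\eta\le8T$, the function $H_J^+(\eta)$ is comparable to $T^{-k}$, with constants depending on $\delta$. So \eqref{lower_gen}, \eqref{Ndef}, and \eqref{boot} yield
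\[\tfrac12c_*H_J^+(\eta)\le B(\delta T,\eta)\le H(\eta).\]
By \eqref{Tdef}, this implies \eqref{crit}, and Theorem \ref{thm_blow} is proved.\qed

\section{Proof of Theorem \ref{thm_global}}

Now $p>3$, so that $k<1$. Implicit constants may depend on $m$, $p$, the data, and the bootstrap constant $M$.

\subsection{Radial data}
The case $m=2$ is contained in the next subsection, so let $m<2$. Fix $\max(\nu,k)<\mu<1$ and $1<q<\min(m,1/\mu)$. For a large $M$, assume that
\[|B|\le M\ep\eta^{-\mu},\qquad|A|\le\min\bigl(4M\ep\xi^{-\mu},2C_m\eta^{-\nu}\bigr).\]
Integrating $B$ gives $|u|\lesssim\ep\eta^{-\mu}$, and integrating $A$ gives $|\psi|\lesssim\xi\,\sigma(\ep\xi^{-\mu},\eta)$. Since $\mu(p-1)>2$, we have $|S|\lesssim\ep^{p-1}\eta^{-2}|\psi|$. Hence
\[|S|\le\eta^{-1-\nu},\qquad\int|S|\,d\eta\lesssim\ep^p\xi^{-\mu},\qquad\int|S|\,d\xi\lesssim\ep^p\eta^{-\mu}.\]
Wherever $|A|>|B|$ we have $\partial_\eta|A|\le\frac12|S|$, and so $|A|\le2M\ep\xi^{-\mu}$. Lemma \ref{lem_sat} gives $|A|\le C_m\eta^{-\nu}$.

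Finally, $|A-B|^m\lesssim(\ep\xi^{-\mu})^q\eta^{-\nu(m-q)}$, and thus
\[\int r^{1-m}|A-B|^m\,d\xi\lesssim\ep^q\eta^{2-m-q\mu-\nu(m-q)}=\ep^q\eta^{-\mu-(q-1)(\mu-\nu)}.\]
It follows that $|B|\le\frac12M\ep\eta^{-\mu}$ for small $\ep$, which closes the bootstrap. By Lemma \ref{lem_reg}, the solution is global.

\subsection{General data}
Let $\delta_0=10^{-3}$, and suppose that $0\le2-m\le\delta_0$. Choose $0<\delta\le\delta_0$ with $(p-1)(\frac12-3\delta)\ge1+3\delta$. We assume that
\begin{equation}\label{boot2}
\|\partial Z^{\le2}u(t)\|_{L^2}\le M\ep t^{\delta_0},\qquad\sum_{|\alpha|\le1}e[Z^\alpha u](t)^{\frac12}\le M\ep t^\delta,
\end{equation}
and we improve both bounds. Write $b=|\partial_tu|^{m-1}$.

\subsubsection{Pointwise bounds}
On spheres, we use $\|u\|_{L^\infty}\lesssim\|u\|_{H^1}^{1-\delta}\|u\|_{H^2}^\delta$. The first factor is controlled by \eqref{Hardy}, and $\|u\|_{H^2(\Sp^2)}\lesssim r^{-1/2}\|\nabla Z^{\le2}u\|_{L^2}$. For $r\le1$, we use \eqref{Hardy} and the embedding $H^2\subset L^\infty$. This gives $|u|\lesssim\ep t^{3\delta}(\la r\ra t)^{-1/2}$, and so
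\begin{equation}\label{upoint}
|u|^{p-1}\lesssim\ep^{p-1}\la r\ra^{-1}t^{-1-3\delta}.
\end{equation}
Next we apply $\|v\|_{L^\infty}^2\lesssim\|v\|_{H^1}\|v\|_{H^2}$ to $v=\partial_tu$ on $[r-1,r+1]\times\Sp^2$, or on a ball if $r\le2$. This gives $|\partial_tu|\lesssim\ep t^{\delta_0}\la r\ra^{-1}\xi^{-1/4}$, and so
\begin{equation}\label{bpoint}
b\lesssim\ep^{m-1}\la r\ra^{-1}t^{2\delta_0}\xi^{-\frac15}.
\end{equation}
In particular,
\begin{equation}\label{bin}
b\lesssim\ep^{m-1}\la r\ra^{-1}t^{-\frac1{100}}\quad\text{ for }\xi\ge t^{\frac1{10}}.
\end{equation}

\subsubsection{The damping near the light cone}
We claim that, with an absolute constant $C$ and uniformly in $t$,
\begin{equation}\label{bout}
t\,b\le C(2-m)+o(1)\quad\text{ for }r\ge t/4,\text{ as }\ep\to0.
\end{equation}

Fix a large $T\ge t_0^2$. We work on $\{\sqrt T\le t\le T,\ \xi\le T^{1/10}+1\}$, where $r\ge t/2$, and take norms with respect to $dr\,d\omega$. With $\psi,A,B,S$ defined as before,
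\[LA=-r^{1-m}g\Bigl(\frac{A-B}2\Bigr)-S-r^{-2}\Delta_\omega\psi.\]
For small $\ep$, \eqref{boot2}, \eqref{Hardy}, and \eqref{upoint} give
\[\|A\|_{H^2}+\|B\|_{H^2}\le t^{\delta_0},\quad\|B\|_{L^2}\le t^{-\frac12+\delta_0},\quad\|S\|_{L^2}\le t^{-\frac32+\delta_0},\quad\|\Delta_\omega\psi\|_{L^2}\le t^{\frac15+\delta_0}.\]
For the last bound, we integrated in $r$ from $\xi=1$.

Let $y(t)$ solve $y'=-t^{1-m}(y/4)^m$ with $y(\sqrt T)=+\infty$, and set $V=(|A|-y)_+$. At points where $V>0$ and $|B|\le y/2$, we have $\operatorname{sgn}(A)\,r^{1-m}g(\frac{A-B}2)\ge-y'$. Where $|B|>y/2$, we have $-y'\le r^{1-m}|B|^m$ and $\operatorname{sgn}(A)\,g(\frac{A-B}2)\ge-|B|^m$. In both cases,
\[LV\le2r^{1-m}|B|^m+|S|+r^{-2}|\Delta_\omega\psi|.\]
The right side has $L^2$ norm at most $Ct^{-\frac32+3\delta_0}$, so $\|V(T)\|_{L^2}\le CT^{-\frac14+2\delta_0}$.

In three dimensions, $H^2\subset C^{1/2}$ and $\|f\|_{L^\infty}\le C\|f\|_{L^2}^{1/4}\|f\|_{C^{1/2}}^{3/4}$. Hence $V+|B|\le CT^{-1/20}$ at time $T$, and $|r\partial_tu|\le y(T)+CT^{-1/20}$. Moreover,
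\[T^{2-m}y(T)^{m-1}\le CT^{2-m}\Bigl(\int_{\sqrt T}^Ts^{1-m}\,ds\Bigr)^{-1}\le C\Bigl(2-m+\frac2{\log T}\Bigr).\]
So $tb\le C(2-m+1/\log t)$ for large $t$ and $\xi\le t^{1/10}$. Bounded times are covered by \eqref{bpoint}, and larger $\xi$ by \eqref{bin}. This proves \eqref{bout}.

\subsubsection{Closing the estimates}
Let $\chi(r/t)$ be a smooth cutoff that vanishes for $r\le t/4$ and equals one for $r\ge t/2$. For $|\alpha|\le2$, we apply \eqref{LE} to $Z^\alpha u$ with $c=\frac1{200}$ and
\[f_1=Z^\alpha F_p(u)-\chi Z^\alpha g(\partial_tu),\qquad f_2=-(1-\chi)Z^\alpha g(\partial_tu).\]
By Lemma \ref{lem_comp} and \eqref{bin}, the contribution of $f_2$ is absorbed by the local energy norm. For $f_1$ we use Lemma \ref{lem_comp}, \eqref{bout}, \eqref{upoint}, and the Hardy inequality. We obtain
\[\|\partial Z^{\le2}u(t)\|_{L^2}\le C_0\ep+\bigl(C(2-m)+o(1)\bigr)\int_{t_0}^t\|\partial Z^{\le2}u(s)\|_{L^2}\,\frac{ds}s,\]
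where $C$ is absolute and $C_0$ depends only on the data. We choose $m_0\in[2-\delta_0,2)$ so that $C(2-m_0)\le\delta_0/2$. Gronwall's inequality then gives
\begin{equation}\label{top}
\|\partial Z^{\le2}u(t)\|_{L^2}\le C_0\ep t^{\delta_0}.
\end{equation}

For $|\alpha|\le1$, the function $w=Z^\alpha u$ solves $\Box w+\tilde b\,\partial_tw=f$, with $\tilde b\in\{b,mb\}$ and $|f|\le p|u|^{p-1}|w|$. Condition \eqref{bcond} holds for small $\ep$. Indeed, for $\xi\ge t^{1/10}$ it follows from \eqref{bin}, and for bounded $t$ from \eqref{bpoint}. In the remaining region, $r\tilde b$ is bounded by \eqref{bout}, while $(\xi^3/\eta)^\delta\le t^{-\delta/2}$.

Integrating in $r$ from $\xi=1$ and using \eqref{top}, we have
\[\int_{\{\xi^3\le\eta\}}|\ang w|^2\,dx\le Ct^{-\frac43}\|\partial Z^{\le2}u\|_{L^2}^2\le CC_0^2\ep^2t^{-\frac43+2\delta_0},\]
which is integrable in time. By \eqref{upoint} and \eqref{Hardy},
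\[t^{\frac12}\|f\|_{L^2}\,e[w]^{\frac12}\lesssim\ep^{p-1}t^{-1-3\delta}e[w]\lesssim\ep^{p+1}t^{-1-\delta}.\]
For small $\ep$, Proposition \ref{prop_weight} now gives $e[w](t)^{1/2}\le C_1\ep t^\delta$ with $C_1$ independent of $M$. Together with \eqref{top}, this improves \eqref{boot2} once $M$ is large. The solution is therefore global.\qed

\end{document}
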